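\documentclass[twocolumn,aps,prd]{revtex4}

\usepackage{amsmath,amssymb}

\begin{document}

\title{Limits of Timekeeping under a Planck Scale Bound on the Rate of Change}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
It is shown that Christian's postulate, according to which nothing changes faster than the inverse Planck time $t_P^{-1}$, limits the timekeeping of an extended system far more severely than his bound $\Delta\tau>t_P$ suggests, once it is imposed on all spacelike slices. For $N$ well separated clocks in arbitrary motion, the least timing error is asymptotically $\frac12t_P\sqrt N$. For an arbitrary body of clocks at rest, it is determined up to universal constants by the packing numbers of the body. The lower bound assumes only that probabilities obey the postulate, whereas the upper bound is attained by explicit quantum states. For a large $D$-dimensional body of volume $V$, the least error is asymptotic to $\kappa_D(l_P^2V)^{1/(D+2)}/c$, with $\kappa_D$ independent of the shape. The cube-root and square-root laws of `spacetime foam' thus appear as the cases $D=1$ and $D=2$ of one theorem, while a solid of size $L$ obeys the stronger law $l_P^{2/5}L^{3/5}$. If only the flat slices of inertial observers are admitted, the least error lies between $t_P/2$ and $t_P$, and both constants are sharp. The conflict of the postulate with strict locality is quantified, and its experimental content is delimited.
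\end{abstract}

\maketitle

\section{INTRODUCTION}

In 1958 Salecker and Wigner asked how well a quantum clock can measure a spacetime interval \cite{SW}. A few years later Mead argued that gravity prevents the synchronization of clocks to much better than the Planck time $t_P=l_P/c$ \cite{Mead}. Whether the true limit is of this size, or grows with the extent $L$ of the region being surveyed, has been debated ever since. K\'arolyh\'azy, and later Ng and van Dam, proposed an uncertainty of order $(l_P^2L)^{1/3}$ \cite{Karolyhazy,NvD} (see \cite{SN} for a recent account). Others have argued for $(l_PL)^{1/2}$ \cite{AC,Hogan,VZ}. Giovannetti, Lloyd, and Maccone bounded the number of ticks of a swarm of clocks by combining a quantum speed limit with the requirement that the swarm not collapse \cite{GLM,Lloyd}, and further limits follow from the mutual gravitation of quantum clocks \cite{CGB,Shells}. These arguments rely on particular models, on a collapse criterion, or on holographic hypotheses, and some of them have been disputed \cite{BO}.

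A different starting point was offered by Christian \cite{Christian04,Christian07}. He postulated that $t_P^{-1}$ is an observer-independent bound on the rate of change of every dimensionless quantity, including the state of a system with arbitrarily many degrees of freedom. Among his principal conclusions is an invariant lower bound on durations, $\Delta\tau>t_P$. His analysis is classical, however, and assigns a single world-line to the whole system. Moreover, the bound is derived only for an interval that already exceeds $t_P$ in another frame, and by identifying energy differences with differences of inverse intervals. It leaves open how accurately a system obeying the postulate can actually keep time.

That question is answered below. We retain the bound on rates, without using Christian's enlarged group of coordinate transformations, and allow each part of the system its own proper time, as in the many-fingered formalism of Tomonaga and Schwinger \cite{TS}. Our main result concerns any bounded set of clocks at rest. Let $M(s)$ be the largest number of them with mutual distances exceeding $s$, and put $c=1$. Then the least attainable timing error $\delta$ satisfies
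\begin{equation}
\frac{\Delta}{10}\leq\delta\leq\frac{\sqrt5}{2}\,\Delta,
\quad
\Delta:=\inf_{s\geq0}\,\max\Big\{s,\;t_P\sqrt{M(s)}\Big\}.
\label{main}
\end{equation}
For a single clock $\Delta=t_P$. For clocks filling a cubic metre, $\Delta$ is larger by some twenty-one orders of magnitude. The lower bound in (\ref{main}) involves no model of the clocks and permits bias, entanglement, interactions, and nonlinear dynamics. The upper bound shows that nothing stronger, apart from a constant factor, follows from the same premise.

The mathematical tools have their own history. The one-clock estimate (\ref{oneS}) below is van Trees' inequality \cite{vT}, and the additivity of timing information for independent clocks is discussed in \cite{JB}. The closest analogues of our $\sqrt N$ law occur in the theory of data privacy, where $N$ noisy numbers must be released so as to be insensitive to a simultaneous change in all of them \cite{BUV}. In particular, Nikolov and Tang showed that Gaussian noise fitted to an enclosing ellipsoid is nearly optimal among unbiased mechanisms \cite{NT}. The balance between resolution and noise in (\ref{main}) is familiar from nonparametric regression \cite{Stone}. What appears to be new is that the causal structure of spacetime turns a bound on rates into a problem of this kind, together with the solution of that problem.

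The postulate is formulated in Sec.~II. The inequalities behind our lower bounds are derived in Secs.~III and IV, and the constructions behind the upper bounds in Sec.~V. They are combined in Sec.~VI, which contains (\ref{main}) and the volume law (\ref{volume}). In Sec.~VII we ask how the postulate would have to be relaxed for good clocks to fill all of space. Its experimental content is examined in Sec.~VIII, and we conclude in Sec.~IX.

\section{Time in an extended system}

Consider a set $X$ of clocks, each following a timelike world-line parameterized by its proper time. A possible `now' of this system selects one event on each world-line, with no two of the events timelike separated. We call such a selection a {\it cut}, and describe it by the function $f$ whose value $f(x)$ is the proper time of the event selected on the clock $x$. The largest proper time that elapses between two cuts is
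\begin{equation}
\|f-g\|:=\sup_{x\in X}|f(x)-g(x)|.
\end{equation}
These notions involve no choice of frame. For a {\it body at rest} in Minkowski spacetime we identify $X$ with a subset of $\mathbb R^3$, bounded unless otherwise stated, and the cuts are exactly the functions satisfying
\begin{equation}
|f(x)-f(x')|\leq|x-x'|.\label{lip}
\end{equation}

A {\it history} assigns to each cut a probability law $P_f$ for the outcome of inspecting the system on that cut. The reading $T_x$ of the clock $x$ is a fixed real function of the outcome. The {\it timing error} of the history is
\begin{equation}
\delta:=\sup_{f,\,x}\,\big\langle(T_x-f(x))^2\big\rangle_f^{1/2}.
\end{equation}
This is the operational meaning we give to a least duration.

Now a probability is a dimensionless quantity. We therefore take the {\it weak form} of the postulate to be
\begin{equation}
|P_f(E)-P_g(E)|\leq\Omega\,\|f-g\|\tag{W}
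\end{equation}
for every set $E$ of outcomes, with $\Omega=t_P^{-1}$ unless another value is specified.

Christian measures the change of a state by a phase space metric that he regards as the classical remnant of the Fubini-Study metric. The latter extends to mixed states as the Bures angle, $\Theta(\rho,\rho'):=\arccos\|\sqrt\rho\sqrt{\rho'}\|_1$. In the {\it strong form} of the postulate, accordingly, the laws $P_f$ arise from a fixed measurement on quantum states $\rho_f$, and
\begin{equation}
\Theta(\rho_f,\rho_g)\leq\Omega\,\|f-g\|.\tag{S}
\end{equation}
For one clock this is the quantum counterpart of his condition that each unit of change takes at least one Planck unit of proper time. For several clocks it credits the system with the longest of the elapsed proper times. Imposing it on {\it all} cuts is our extension of his postulate; the restriction to inertial observers is treated in Sec.~VI~B. If (W) or (S) is demanded only when $g$ lies to the future of $f$, then passing through the cut $\max(f,g)$ gives it for all pairs with $2\Omega$ in place of $\Omega$, so that only constants are affected.

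We shall use the standard facts that $\Theta$ does not increase under quantum channels or measurements, and that $\cos\Theta$ is multiplicative on product states \cite{NC}. If $p_f$ and $p_g$ are densities of the two laws, the first fact gives $\int\!\sqrt{p_fp_g}\geq\cos\Theta$. Hence (S) implies
\begin{equation}
\int\big(\sqrt{p_f}-\sqrt{p_g}\,\big)^2\leq\Omega^2\|f-g\|^2.\label{hell}
\end{equation}
By the Cauchy-Schwarz inequality the square root of the left side is at least $\frac12\int|p_f-p_g|$, so (S) implies (W). Writing $\delta_W$ and $\delta_S$ for the infima of the timing error over histories obeying the respective forms, we have $\delta_W\leq\delta_S$. Exact constants quoted without qualification, as in the abstract, refer to $\delta_S$.

\section{Time kept by a single clock}

All our lower bounds come from choosing $N$ clocks $x_1,\dots,x_N$ and a family of cuts $f_\theta$, with $\theta$ in an open subset of $\mathbb R^N$, such that
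\begin{equation}
f_\theta(x_k)=\theta_k,\qquad
\|f_\theta-f_{\theta'}\|\leq\max_k|\theta_k-\theta_k'|.\label{family}
\end{equation}
Let $T_k$ be the reading of $x_k$, and let $\delta_k>0$ be any upper bound on its root mean square error over the family.

No differentiability need be assumed. By (W) the laws depend continuously on $\theta$ in total variation, so they all have densities $p_\theta$ with respect to one measure, namely a mixture of a countable dense subfamily. Convolve $p_\theta$ in $\theta$ with a smooth probability density supported in $[-\eta,\eta]^N$. The result is a smooth $L^1$-valued function on a slightly smaller domain. It still obeys (W) or (\ref{hell}), because the total variation and the left side of (\ref{hell}) are jointly convex, and its errors are at most $\delta_k+\eta$. We may therefore argue with smooth families and let $\eta\to0$ in the final inequalities. Note also that a derivative of $p$ vanishes almost everywhere on the set where $p=0$, since $p\geq0$.

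For a direction $a\in\mathbb R^N$ define the two speeds
\begin{equation}
w_a:=\frac12\int|\partial_ap|,\qquad
u_a^2:=\frac14\int_{p>0}\frac{(\partial_ap)^2}{p},
\end{equation}
and write $w_k$ and $u_k$ for those in the coordinate directions. Taking difference quotients gives
\begin{equation}
w_a\leq\Omega\max_k|a_k|\quad\text{and}\quad
u_a\leq\Omega\max_k|a_k|\label{speeds}
\end{equation}
under (W) and (S), respectively. For the second inequality one applies Fatou's lemma to (\ref{hell}), along a sequence for which the difference quotients of $p$ converge almost everywhere.

Let us first see how much speed one accurate clock requires. Vary a single coordinate $t\in[-r,r]$ and suppress its index. For a bounded function $h$ with bounded continuous derivative,
\begin{equation}
\frac{d}{dt}\langle h(T-t)\rangle=\int h(T-t)\,\partial_tp-\langle h'(T-t)\rangle.\label{deriv}
\end{equation}
Choose $h$ to increase from $0$ to $1$, with
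\begin{equation}
h'(z)=\frac{3}{4b}\Big(1-\frac{z^2}{b^2}\Big)_{\!+},\qquad b=\sqrt3\,\delta,
\end{equation}
where $(\cdot)_+$ is the positive part. Then
$\langle h'\rangle\geq(3/4b)(1-\delta^2/b^2)=1/(\sqrt{12}\,\delta)$.
Since $\int\partial_tp=0$ and $0\leq h\leq1$, the first term on the right of (\ref{deriv}) is at most $w$. The integral of the left side over $[-r,r]$ is at least $-1$. Consequently
\begin{equation}
\frac1{2r}\int_{-r}^rw\,dt\;\geq\;\frac1{\sqrt{12}}\bigg(\frac1\delta-\frac{\sqrt3}{r}\bigg).\label{oneW}
\end{equation}

For the other speed, multiply (\ref{deriv}) by the probability density $q(t):=r^{-1}\cos^2(\pi t/2r)$ and integrate by parts. If $|h(z)|\leq|z|$, the Cauchy-Schwarz inequality gives
\begin{align}
\int q\,\langle h'\rangle\,dt&=\iint h\,\partial_t(qp)\,dt\nonumber\\
&\leq\delta\,\bigg[\int\Big(4qu^2+\frac{q'^2}{q}\Big)dt\bigg]^{1/2},
\end{align}
the cross term vanishing because $\int\partial_tp=0$. Take $h(z)=m\tanh(z/m)$ and let $m\to\infty$, so that $h'$ increases to $1$. As $\int q'^2/q\,dt=\pi^2/r^2$, we obtain
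\begin{equation}
4\int_{-r}^rq\,u^2\,dt\;\geq\;\frac1{\delta^2}-\frac{\pi^2}{r^2}.\label{oneS}
\end{equation}

\section{Time kept by many clocks}

If simultaneity were absolute, the clocks could only advance together. Any number of them could then share one common fluctuation, and so be as accurate as a single clock. But spacelike separated clocks can be advanced and retarded independently, and the bound (\ref{speeds}) must hold for each such deformation.

Let $\epsilon$ be a vector of $N$ independent random signs, and denote the average over it by an overbar. In $\overline{u_\epsilon^2}$ the cross terms cancel. Hence under (S), at every $\theta$,
\begin{equation}
\sum_ku_k^2=\overline{u_\epsilon^2}\leq\Omega^2.\label{sumS}
\end{equation}
Under (W) we use Khintchine's inequality with Szarek's constant \cite{Szarek}, which states that $(\sum b_k^2)^{1/2}\leq\sqrt2\;\overline{|\sum\epsilon_kb_k|}$ for all real $b_k$. Together with the triangle inequality in $\mathbb R^N$, it gives
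\begin{align}
\Big(\sum_kw_k^2\Big)^{1/2}&\leq\frac12\int\Big(\sum_k(\partial_kp)^2\Big)^{1/2}\nonumber\\
&\leq\sqrt2\;\overline{w_\epsilon}\leq\sqrt2\,\Omega.\label{sumW}
\end{align}
Thus the clocks must share the permitted rate in quadrature, however they are correlated.

Suppose now that the family (\ref{family}) is defined on the cube $(-r,r)^N$. Apply (\ref{oneS}) in the $k$th coordinate, average over each of the other coordinates with the weight $q$, and sum over $k$. By (\ref{sumS}), the strong form implies
\begin{equation}
\sum_{k=1}^N\bigg(\frac1{\delta_k^2}-\frac{\pi^2}{r^2}\bigg)\leq4\,\Omega^2.\label{manyS}
\end{equation}
Likewise, (\ref{oneW}) bounds from below the uniform average of each $w_k$ over the cube. The square of an average is at most the average of the square, so by (\ref{sumW}) the weak form implies
\begin{equation}
\sum_{k=1}^N\bigg(\frac1{\delta_k}-\frac{\sqrt3}{r}\bigg)_{\!+}^{2}\leq24\,\Omega^2.\label{manyW}
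\end{equation}

These inequalities limit synchronization as well. When the $k$th coordinate is varied the others are held fixed, so $T_k$ may be replaced throughout by $T_k-T_j+\theta_j$, for any chosen partner $j\neq k$ (smoothing then costs $2\eta$). Therefore (\ref{manyS}) and (\ref{manyW}) remain true when $\delta_k$ bounds the error with which $T_k-T_j$ indicates $\theta_k-\theta_j$. In particular, the errors cannot be attributed to a fluctuation common to all the clocks.

\section{Histories obeying the Planck bound}

We turn to the converse problem. Select $n$ clocks $x_1,\dots,x_n$ and a real normalized wave function $\chi$, and assign to each cut the state of $n$ pointers
\begin{equation}
\Psi_f(y):=\prod_{k=1}^n\chi\big(y_k-f(x_k)\big).\label{pointer}
\end{equation}
Since $\int\chi\chi'=0$, the derivatives of $\Psi_f$ with respect to the numbers $f(x_k)$ are orthogonal to $\Psi_f$ and to one another, and each has norm $\|\chi'\|_2$. Integrating the Fubini-Study speed along the straight path from $f$ to $g$, we find
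\begin{equation}
\Theta(\Psi_f,\Psi_g)\leq\sqrt n\,\|\chi'\|_2\,\|f-g\|.\label{pointerspeed}
\end{equation}

If $\chi^2$ is a centred Gaussian of variance $\sigma^2$, then $\|\chi'\|_2=1/2\sigma$, so (S) holds for $\sigma=\sqrt n/2\Omega$. Suppose the body is at rest and every clock is within a distance $s$ of a selected one. Let each clock display the pointer of a nearest selected clock. By (\ref{lip}) its bias is at most $s$, and hence
\begin{equation}
\delta^2\leq s^2+\frac{n}{4\Omega^2}.\label{upper}
\end{equation}
If $X$ is finite and every clock is selected, (\ref{upper}) holds with $s=0$ for arbitrary world-lines.

Ideal pointers are not essential. Suppose an ordinary theory of the body, possibly with interactions, supplies states $\rho^0_F$ on a fixed Hilbert space that depend continuously on the cut $F$ but violate the postulate. We can enforce the postulate by averaging over nearby cuts, much as one averages over a single random time in models of intrinsic decoherence \cite{Milburn}. Take $\chi(z)=\beta^{-1/2}\cos(\pi z/2\beta)$ for $|z|\leq\beta$, and zero otherwise, so that $\|\chi'\|_2=\pi/2\beta$. The sampled values $y_k$ need not lie on a cut, but
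\begin{equation}
\begin{split}
F_y(x):={}&\tfrac12\min_k\big(y_k+|x-x_k|\big)\\
&+\tfrac12\max_k\big(y_k-|x-x_k|\big)
\end{split}
\end{equation}
always satisfies (\ref{lip}). When all $|y_k-f(x_k)|\leq\beta$, each term of the minimum is at least $f(x)-\beta$, and the term of a nearest $x_k$ is at most $f(x)+2s+\beta$. Similarly, the maximum lies between $f(x)-2s-\beta$ and $f(x)+\beta$. It follows that $\|F_y-f\|\leq s+\beta$. Now set
\begin{equation}
\rho_f:=\int\Psi_f(y)^2\,\rho^0_{F_y}\,d^ny,\qquad\beta=\frac\pi2\,t_P\sqrt n.\label{mix}
\end{equation}
This is the image of $\Psi_f$ under a channel independent of $f$, namely measuring $y$ and preparing $\rho^0_{F_y}$. By (\ref{pointerspeed}) it obeys (S). Thus {\it any such theory can be made to obey the strong postulate by a linear operation that displaces no event by more than $s+\frac\pi2t_P\sqrt n$}. Its timing error increases by at most the same amount.

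\section{Refined bounds on durations}

\subsection{Well separated clocks}

Let the system consist of $N$ clocks in arbitrary motion, in a flat or curved spacetime. Suppose their world-lines contain mutually spacelike segments of proper duration $2r$. Measuring proper times from the midpoints of these segments, we may take $f_\theta=\theta$ on $(-r,r)^N$. Then (\ref{manyS}) and (\ref{upper}) give
\begin{equation}
\frac{t_P\sqrt N}{2}\bigg(1+\frac{\pi^2Nt_P^2}{4r^2}\bigg)^{\!-\frac12}\!\leq\delta_S\leq\frac{t_P\sqrt N}{2}.\label{sqrtN}
\end{equation}
That is, {\it for $r\gg t_P\sqrt N$ the least timing error is $\frac12t_P\sqrt N$}. Neither entanglement nor prior communication improves on independent Gaussian pointers in this limit.

\subsection{Inertial observers only}

Next, take a body at rest and admit only the flat cuts $f(x)=a+{\bf b}\cdot x$ with $|{\bf b}|\leq1$. Applying (\ref{manyS}) to one clock and the constant cuts, with $r\to\infty$, gives $\delta_S\geq t_P/2$.

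For an upper bound, note that the affine functions on $X$ form a normed space ${\cal A}$ of dimension at most $4$. By John's theorem \cite{John}, an $m$-dimensional normed space carries a Euclidean norm with $\|\cdot\|\leq|\cdot|_{\rm E}\leq\sqrt m\,\|\cdot\|$. Assign to $f$ the real Gaussian wave function on ${\cal A}$ whose probability density is centred at $f$, with variance $t_P^2$ in each orthonormal direction. Let the outcome $y\in{\cal A}$ give the readings $T_x=y(x)$. As in (\ref{pointerspeed}),
\begin{equation}
\Theta\leq\frac{|f-g|_{\rm E}}{2t_P}\leq\frac{\|f-g\|}{t_P}.
\end{equation}
Each reading is unbiased, and has variance at most $t_P^2$ because $|y(x)|\leq|y|_{\rm E}$. Therefore, for flat cuts and any number of clocks,
\begin{equation}
\tfrac12\,t_P\leq\delta_S\leq t_P.\label{flat}
\end{equation}

A single clock attains the lower constant. To see that the upper one is sharp, let $X$ be a tetrahedron of least width $2r$. The affine function with vertex values $\theta\in(-r,r)^4$ varies by less than $2r$ over $X$, so it has $|{\bf b}|<1$. These functions satisfy (\ref{family}), and (\ref{manyS}) gives $\delta_S^{-2}\leq t_P^{-2}+\pi^2/r^2$. Hence $\delta_S\to t_P$ as the tetrahedron grows. In this sense {\it Christian's value $t_P$ is exactly the worst case for inertial observers in four spacetime dimensions}.

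\subsection{Arbitrary bodies at rest}

Once all cuts are admitted, the number of independent proper times is limited only by the light cones. Given $N$ points of $X$ with mutual distances at least $2r$, put
\begin{equation}
f_\theta(x):=\min_k\big(\theta_k+|x-x_k|\big),\qquad\theta\in(-r,r)^N.\label{cones}
\end{equation}
This is McShane's extension formula \cite{McShane}, and it describes the boundary of the joint future of the $N$ events. It satisfies (\ref{lip}) and the second condition in (\ref{family}). It also satisfies the first, because $\theta_k+|x_j-x_k|>\theta_j$ for $k\neq j$.

Consider any history obeying (W) with error at most $\delta$. Choose $N=M(7\delta)$ and $r=7\delta/2$. Since $1-2\sqrt3/7>1/2$, the inequality (\ref{manyW}) yields
\begin{equation}
M(7\delta)\leq96\,\Omega^2\delta^2.\label{count}
\end{equation}
At $s=7\delta$, therefore, both $s$ and $t_P\sqrt{M(s)}$ are below $10\delta$, so that $\Delta\leq10\delta$.

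Conversely, take $M(s)$ points with mutual distances exceeding $s$. By maximality every point of $X$ is within $s$ of one of them. So (\ref{upper}) provides a history obeying (S) with $\delta^2\leq s^2+\frac14t_P^2M(s)$. Optimizing over $s$, we arrive at
\begin{equation}
\frac{\Delta}{10}\leq\delta_W\leq\delta_S\leq\frac{\sqrt5}{2}\,\Delta,\label{main2}
\end{equation}
which is the result (\ref{main}). In particular, {\it the weak and strong forms of the postulate impose the same least duration, within a universal factor, on every body at rest}. The displacement needed in (\ref{mix}) can likewise be made less than $2.6\,\Delta$.

\subsection{The price of locality}

In the history behind (\ref{upper}), the reading of a clock depends on where the cut crosses a neighbouring world-line. Some such dependence turns out to be unavoidable for a continuous body. Say that a history has {\it range} $\ell$ if the law of each $T_x$ depends only on the values of $f$ at distances at most $\ell$ from $x$. Range zero is the usual requirement that the statistics at an event be independent of the slice drawn through it.

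Take $N$ points with mutual distances exceeding $2\ell$, and hence at least $2\ell+2b$ for some $b>0$. On the open set where $\max\theta_k-\min\theta_k<2b$, define
\begin{equation}
f_\theta(x):=\min_k\big[\theta_k+(|x-x_k|-\ell)_+\big].
\end{equation}
These cuts satisfy (\ref{family}), and $f_\theta$ equals $\theta_k$ throughout the ball of radius $\ell$ about $x_k$. The marginal law of $T_k$ therefore depends on $\theta_k$ alone, and continues to do so after smoothing. Passing to a marginal increases neither $w$ nor $u$, by the triangle and Cauchy-Schwarz inequalities. Evaluating (\ref{sumS}) and (\ref{sumW}) at $\theta=(t,\dots,t)$, we see that they hold for the speeds of the marginals at every real $t$. We may thus apply (\ref{oneS}) and (\ref{oneW}) to the marginals and let $r\to\infty$, with the results
\begin{equation}
M(2\ell)\leq4\,\Omega^2\delta^2\quad\text{and}\quad M(2\ell)\leq24\,\Omega^2\delta^2\label{range}
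\end{equation}
under (S) and (W), respectively.

Let $\Delta_\ell$ be defined like $\Delta$, but with the infimum restricted to $s\leq\ell$. Use (\ref{count}) or (\ref{range}) at $s=\min\{7\delta,2\ell\}$, and observe that the history behind (\ref{upper}) has range $s$. The least errors at range $\ell$ then obey
\begin{equation}
\frac{\Delta_{2\ell}}{10}\leq\delta_W(\ell)\leq\delta_S(\ell)\leq\frac{\sqrt5}{2}\,\Delta_\ell.\label{main3}
\end{equation}
At $\ell=0$, (\ref{range}) and (\ref{upper}) give $\delta_S(0)=\frac12t_P\sqrt N$ exactly, for any $N$ distinct clocks at rest, however close together. They also show that {\it no strictly local history of infinitely many clocks can obey even the weak postulate with a finite timing error}.

\subsection{Continuous bodies}

Let the clocks now fill a bounded region $X\subset\mathbb R^D$ of volume $V>0$, whose boundary has zero volume. No range condition is imposed. For small $s$, $M(s)$ is of order $V/s^D$, so (\ref{main2}) makes both least errors of order $(t_P^2V)^{1/(D+2)}$. For the strong form there is in fact an asymptotic coefficient, which does not depend on the shape.

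To see this, let $R(X,\delta)$ be the infimum of $\Omega^2$ over histories on $X$ that obey (S) at the rate $\Omega$ and have error at most $\delta$. It is finite by (\ref{upper}), and invariant under translations. It has three further properties.

First, $R(\lambda X,\lambda\delta)=\lambda^{-2}R(X,\delta)$, as is seen by rescaling positions, cuts, and readings.

Second, $R(X,\delta)\leq R(Y,\delta)$ if $X\subset Y$. Indeed, a cut $f$ of $X$ extends to the cut $\inf_{x\in X}[f(x)+|\cdot-\,x|\,]$ of $Y$, and this extension does not increase the distance between cuts. So a history on $Y$ defines one on $X$.

Third,
\begin{equation}
R(X\cup Y,\delta)\leq R(X,\delta)+R(Y,\delta).\label{subadd}
\end{equation}
To prove this, restrict each cut to $X$ and to $Y$ and take the product of the two states. The Bures angles satisfy $\cos\Theta=\cos\Theta_X\cos\Theta_Y$. This implies $\Theta^2\leq\Theta_X^2+\Theta_Y^2$. The claim is trivial if the right side is at least $\pi^2/4$, and otherwise follows because $-\ln\cos\sqrt z$ is convex on $[0,\pi^2/4)$ and vanishes at zero, and so is superadditive.

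We can now argue as one does for a thermodynamic limit. Let $Q_a$ be a cube of side $a$, and put
\begin{equation}
K_D:=\inf_{a>0}\,a^{-D}R(Q_a,1).
\end{equation}
As $\lambda\to\infty$, the set $\lambda X$ is covered by $(V+o(1))\lambda^D/a^D$ translates of $Q_a$. The second and third properties then give
\begin{equation}
\limsup_{\lambda\to\infty}\lambda^{-D}R(\lambda X,1)\leq K_DV.\label{limsup}
\end{equation}
For the reverse inequality, enclose $X$ in a cube $Q$. By (\ref{subadd}) and the definition of $K_D$,
\begin{equation}
R(\lambda X,1)\geq K_D\lambda^D\,{\rm Vol}(Q)-R\big(\lambda(Q\setminus X),1\big).
\end{equation}
Applying (\ref{limsup}) to $Q\setminus X$ shows that the lower limit is at least $K_DV$. By the first property, therefore,
\begin{equation}
R(X,\delta)=\big(K_D+o(1)\big)\,V\,\delta^{-(D+2)}\quad\text{as }\delta\to0.\label{Rlaw}
\end{equation}

The constant is estimated on large cubes. A lattice of spacing $2r$ in (\ref{cones}) and (\ref{manyS}) gives $K_D\geq\frac14(2r)^{-D}(1-\pi^2/r^2)$. A lattice of spacing $a$ in (\ref{upper}), for which $s^2=Da^2/4$, gives $K_D\leq a^{-D}/(4-Da^2)$. With the choices $r^2=\pi^2(D+2)/D$ and $a^2=4/(D+2)$, these become
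\begin{equation}
\frac{(2\pi)^{-D}D^{D/2}}{2\,(D+2)^{1+D/2}}\leq K_D\leq\frac{(D+2)^{1+D/2}}{2^{D+3}}.\label{Kbounds}
\end{equation}

Finally, $R(X,\delta)<t_P^{-2}$ implies $\delta_S\leq\delta$, whereas $R(X,\delta)>t_P^{-2}$ implies $\delta_S\geq\delta$. Putting $\kappa_D:=K_D^{1/(D+2)}$ and restoring $c$, we conclude that {\it for a body of fixed shape, as its size in Planck units tends to infinity},
\begin{equation}
c\,\delta_S=\big(\kappa_D+o(1)\big)\,\big(l_P^2\,V\big)^{\frac1{D+2}}.\label{volume}
\end{equation}
With $V=L^D$, the cases of a rod, a sheet, and a solid are
\begin{align}
c\,\delta_S&\sim\kappa_1\,l_P^{2/3}L^{1/3},&0.24&<\kappa_1<0.69,\\
c\,\delta_S&\sim\kappa_2\,l_P^{1/2}L^{1/2},&0.19&<\kappa_2<0.85,\\
c\,\delta_S&\sim\kappa_3\,l_P^{2/5}L^{3/5},&0.17&<\kappa_3<0.98.
\end{align}
The first has the scaling of \cite{Karolyhazy,NvD}, and the second that of \cite{AC,Hogan,VZ}. Under the present postulate each is optimal for its own arrangement of clocks, and both are exceeded when the clocks fill a volume.

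\subsection{Bounds on energies}

The averaging over signs also shows what becomes of Christian's bound on energies. Let $N$ non-interacting constituents, at mutually spacelike events, have rest energy operators $H_k$ and a joint pure state $\exp(-i\sum\theta_kH_k/\hbar)\,\psi$. The Fubini-Study speed in the direction $\epsilon$ is the standard deviation of $\sum\epsilon_kH_k/\hbar$ \cite{AA}. Averaging its square over the signs, we find that (S) requires
\begin{equation}
\sum_k{\rm Var}_\psi(H_k)\leq E_P^2,\qquad E_P:=\hbar/t_P.
\end{equation}
Adding constants to the $H_k$ changes no speed. The bound on rates therefore restricts the coherent spread of rest energies, and places no restriction on the mean energy of a macroscopic body.

\section{How fast must a large system evolve?}

According to (\ref{count}), no fixed rate allows clocks of uniformly bounded error to fill an infinite space. It is natural, then, to let the permitted rate depend on the region considered, and to ask how little it need grow.

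Suppose clocks fill $\mathbb R^3$ with error at most $\delta$, and that the readings in each bounded region $B$ obey (W) with some rate $\Omega_B$. The cuts (\ref{cones}) are defined throughout space, so (\ref{count}) applies to $B$. The balls of radius $7\delta$ about a maximal separated set cover $B$, whence $M(7\delta)\geq3V_B/[4\pi(7\delta)^3]$. It follows that
\begin{equation}
\Omega_B\geq\frac1{372}\sqrt{\frac{V_B}{\delta^5}}.\label{need}
\end{equation}

Conversely, divide space into cubes of side $\delta$, and place at the centre of each an independent Gaussian pointer with $\sigma=\delta/2$. The mean square error is at most $\frac34\delta^2+\frac14\delta^2=\delta^2$ everywhere. By (\ref{pointerspeed}), the pointers of the $n_B$ cubes meeting $B$ obey (S) with
\begin{equation}
\Omega_B=\frac{\sqrt{n_B}}{\delta},
\end{equation}
simultaneously for all $B$. For large regions of fixed shape $n_B\sim V_B/\delta^3$, so this matches (\ref{need}) up to the constant. Hence {\it a rate growing as the square root of the volume is necessary and sufficient for uniformly accurate timekeeping throughout space}. In particular, the error $t_P$ can be achieved everywhere if the rate $t_P^{-1}$ is allotted to each Planck volume and the rates are added in quadrature.

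\section{Experimental verifiability}

The scale $(l_P^2V)^{1/5}/c$ is about $4\times10^{-23}$~s for a cubic metre, $7\times10^{-19}$~s for the volume of the Earth, and $3\times10^{-7}$~s for a cosmological volume of $10^{79}$~m$^3$. These figures are enormous compared with $t_P\approx5\times10^{-44}$~s, but two qualifications must be attached to them.

First, they refer to volumes filled with clocks. Applied to the accurate clocks alone, (\ref{count}) says that no more than $96(\delta/t_P)^2$ clocks, at mutual distances exceeding $7c\delta$, can all keep time to within $\delta$. This is a definite prohibition. But even at $\delta=4\times10^{-23}$~s, contradicting it would take more than $10^{43}$ clocks. The performance of a few laboratory clocks is not in conflict with it.

Second, the errors concern readings taken at events prescribed from outside the system, which is the meaning we have given to $P_f$. Suppose instead that the system makes a durable internal record, whose statistics in the ordinary theory are the same on all cuts within $2.6\,\Delta$ of $f$. The mixture (\ref{mix}) then leaves those statistics exactly unchanged. So the bound on rates does not by itself imply any anomaly in a durably recorded spectrum or interference pattern. The modified dispersion relations and Doppler shifts of \cite{Christian04} require the additional structure assumed there. For the same reason, the agreement of our exponents with those of spacetime foam models does not amount to a prediction of interferometer noise.

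\section{CONCLUDING REMARKS}

A maximal rate of change does imply a least resolvable duration, but that duration is of the order of the Planck time only for a few clocks, or for the few degrees of freedom of a flat slice. With many-fingered time the clocks must share the maximal rate, and the light cones determine how many of them count as independent. The resulting limit is given by (\ref{sqrtN}) for well separated clocks, by (\ref{main2}) and (\ref{main3}) for every body at rest, and by (\ref{volume}) for continuous bodies. Each lower bound comes with a history that attains it, either asymptotically or within a universal factor (with the range doubled in (\ref{main3})).

All these results are conditional on the postulate, for which we have offered no independent evidence. The attaining histories are kinematical: we have not derived them from a local Hamiltonian, nor included the gravitational field of the clocks. The constants $\kappa_D$ have been shown to exist and confined to the intervals following from (\ref{Kbounds}), but their exact values remain open, as does the extension of the volume law to bodies in general motion.

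\end{document}
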